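\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\Sel}{\mathcal S^\sharp}
\newcommand{\bfF}{\boldsymbol F}
\newcommand{\bfn}{\boldsymbol n}
\newcommand{\bfs}{\boldsymbol s}
\newcommand{\bfu}{\boldsymbol u}
\newcommand{\bfw}{\boldsymbol w}
\newcommand{\bfk}{\boldsymbol\kappa}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title[Multiple standard twists: a short proof]{A short proof of the continuation of multiple standard twists of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} {\small Kaczorowski and Perelli have shown that a multiple standard twist $\bfF(\bfs,\alpha)$ of $N$ functions from the extended Selberg class extends meromorphically to $\CC^N$, and have determined its polar hyperplanes and its residues. We give a short proof of these results in their full generality. Where the series converges well, the twist is an absolutely convergent contour integral. The functional equation and Stirling's formula reduce this integral to Mellin transforms of one trigonometric series. The constant term of that series produces the poles, and integration by parts shows that the other terms produce none.}

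\section{Introduction}

Let $F(s)=\sum_{n\geq1}a(n)n^{-s}$ belong to the extended Selberg class $\Sel$ and have degree $d_F>0$; the class and its invariants are recalled in Section 2. With $e(x)=\exp(2\pi ix)$ and $\alpha>0$, the series
\[
F(s,\alpha)=\sum_{n=1}^\infty\frac{a(n)}{n^s}e(-\alpha n^{1/d_F})\qquad(\Re s>1)
\]
is called the standard twist of $F$. Kaczorowski and Perelli \cite{KP2005} proved that it is meromorphic on $\CC$, and entire unless $\alpha$ lies in a certain discrete set; see also \cite{KP2016} and \cite{KP2021}. In \cite{KP2026} they extended this theorem to several variables. Our purpose is to give a simpler proof of the results of \cite{KP2026}.

\smallskip
Let $\bfF=\{F_1,\dots,F_N\}$, where $F_\nu\in\Sel$ has coefficients $a_\nu(n)$, degree $d_\nu>0$, conductor $q_\nu$, root number $\omega_\nu$ and $\xi$-invariant $\xi_\nu=\eta_\nu+id_\nu\theta_\nu$. Fix $\kappa_1,\dots,\kappa_N>0$ with
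\begin{equation}\label{kappa}
\sum_{\nu=1}^Nd_\nu\kappa_\nu=1.
\end{equation}
On the set $\CC_1^N$ of those $\bfs=(s_1,\dots,s_N)$ with $\Re s_\nu>1$ for all $\nu$, the {\it multiple standard twist} is the absolutely convergent series
\[
\bfF(\bfs,\alpha)=\sum_{\bfn\in\NN^N}\frac{a_1(n_1)\cdots a_N(n_N)}{n_1^{s_1}\cdots n_N^{s_N}}\,e(-\alpha n_1^{\kappa_1}\cdots n_N^{\kappa_N}).
\]
Put
\[
\beta=\prod_{\nu=1}^N(q_\nu\kappa_\nu^{d_\nu})^{-\kappa_\nu},\qquad \alpha_{\bfn}=\beta\,n_1^{\kappa_1}\cdots n_N^{\kappa_N}.
\]
The {\it spectrum} ${\rm Spec}(\bfF)$ consists of the $\alpha_{\bfn}$ with $a_1(n_1)\cdots a_N(n_N)\neq0$. We also write
\[
d=\sum_{\nu=1}^Nd_\nu,\qquad\theta=\sum_{\nu=1}^Nd_\nu\theta_\nu,\qquad\rho=\rho(\bfs)=\frac{d+1}2-i\theta-\sum_{\nu=1}^Nd_\nu s_\nu,
\]
and for $\ell=0,1,2,\dots$ we denote by $H_\ell^*$ the hyperplane $\rho(\bfs)=\ell$.

\begin{theorem}[{\cite[Theorem 1]{KP2026}; \cite{KP2005} for $N=1$}]\label{T1}
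Let $N\geq1$ and $\alpha>0$.

\noindent{\rm (i)} If $\alpha\notin{\rm Spec}(\bfF)$, then $\bfF(\bfs,\alpha)$ extends to an entire function on $\CC^N$.

\noindent{\rm (ii)} If $\alpha\in{\rm Spec}(\bfF)$, then $\bfF(\bfs,\alpha)$ extends holomorphically to $\CC^N\setminus\bigcup_{\ell\geq0}H_\ell^*$. For each $\ell\geq0$ the limit
\begin{equation}\label{limit}
\Xi_\ell(\bfs,\alpha)=\lim_{\substack{\bfw\to\bfs\\ \bfw\notin H_\ell^*}}\Big(\sum_{\nu=1}^Nd_\nu(w_\nu-s_\nu)\Big)\bfF(\bfw,\alpha)
\end{equation}
exists at every $\bfs\in H_\ell^*$ and defines a holomorphic function on $H_\ell^*$.
\end{theorem}

\begin{cor}\label{C1}
The function $\bfF(\bfs,\alpha)/\Gamma(-\rho(\bfs))$ is entire, so $\bfF(\bfs,\alpha)$ is meromorphic on $\CC^N$.
\end{cor}

To describe the residues $\Xi_\ell$, let $\omega_{\bfF}=\omega_1\cdots\omega_N$ and
\begin{equation}\label{Xi}
b_{\bfn}(\bfs)=\omega_{\bfF}\prod_{\nu=1}^N\frac{\overline{a_\nu(n_\nu)}}{n_\nu^{1-s_\nu}},\qquad\Xi(\bfs,\alpha)=\sum_{\alpha_{\bfn}=\alpha}b_{\bfn}(\bfs).
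\end{equation}
The sum is finite, and it vanishes identically if $\alpha\notin{\rm Spec}(\bfF)$.

\begin{theorem}[{\cite[Theorem 2]{KP2026}}]\label{T2}
Let $N\geq2$, $\alpha\in{\rm Spec}(\bfF)$ and $\ell\geq0$. There is a polynomial $W_\ell\in\CC[\bfs]$ of degree $2\ell$ such that on $H_\ell^*$
\begin{equation}\label{residue}
\begin{split}
\Xi_\ell(\bfs,\alpha)=\frac1{\sqrt{2\pi}}&\,e^{-i\sum_{\nu=1}^N\left(\frac\pi2d_\nu s_\nu+\frac\pi2\xi_\nu+d_\nu\theta_\nu\log(d_\nu\kappa_\nu)\right)}\\
&\times\prod_{\nu=1}^N\Big(\frac{\kappa_\nu q_\nu^{1/d_\nu}}{2\pi}\Big)^{d_\nu(\frac12-s_\nu)}W_\ell(\bfs)\,\Xi(\bfs,\alpha).
\end{split}
\end{equation}
This function is not identically zero on $H_\ell^*$. Thus each $H_\ell^*$ is a polar set of $\bfF(\bfs,\alpha)$.
\end{theorem}

The proof in \cite{KP2026} works with a smoothed twist, which is estimated on large domains uniformly in the smoothing parameter. The terms with $\alpha_{\bfn}>\alpha$ and with $\alpha_{\bfn}<\alpha$ each require their own contour. The terms with $\alpha_{\bfn}=\alpha$ require two expansions into sums of $\Gamma$-functions and the evaluation of a Mellin--Barnes integral. The smoothing is finally removed by Vitali's theorem, in an induction over strips. Here we remove the smoothing {\it before} continuing, in a region where dominated convergence applies, and none of these steps is needed. What is left to continue are the integrals
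\[
\int t^{\rho-\ell-1}\sum_{\bfn}b_{\bfn}(\bfs)\Big(\frac{\alpha_{\bfn}}\alpha\Big)^{it}\dd t
\]
over a half-line. The terms with $\alpha_{\bfn}=\alpha$ give the integral of a power of $t$, with its pole at $\rho=\ell$. All other terms are handled together by integration by parts.

\smallskip
The simplification lies in this arrangement; the individual tools are known. The Mellin integral and the broken contour from which we start are those of \cite{KP2016} and \cite{KP2026}. The integrals over the half-line are of the hypergeometric type studied, for $N=1$, in \cite{KP1999} and \cite{KP2005}. Cancelling the phases in Stirling's formula and then isolating one frequency by integration by parts is the device of Soundararajan \cite{So}, who used it to first order, on the critical line, to classify the functions of degree $1$. Continuing a Mellin transform by subtracting an asymptotic expansion is classical. Finally, the idea of proving that $W_\ell\not\equiv0$ on $H_\ell^*$ from its leading form is taken from \cite{KP2026}. No result of these papers is used in the proofs below.

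\section{Definitions and lemmas}

Logarithms and powers have their principal values, and $\overline F(s)=\overline{F(\overline s)}$. A non-zero Dirichlet series $F$ lies in $\Sel$ if it converges absolutely for $\Re s>1$, if $(s-1)^mF(s)$ is entire of finite order for some integer $m\geq0$, and if
\begin{equation}\label{FE}
F(s)=\chi_F(s)\overline F(1-s),\qquad\chi_F(s)=\omega Q^{1-2s}\prod_{j=1}^r\frac{\Gamma(\lambda_j(1-s)+\overline{\mu_j})}{\Gamma(\lambda_js+\mu_j)},
\end{equation}
where $|\omega|=1$, $Q>0$, $\lambda_j>0$ and $\Re\mu_j\geq0$. Its degree, conductor, root number and $\xi$-invariant are
\begin{equation}\label{inv}
\begin{gathered}
d_F=2\sum_{j=1}^r\lambda_j,\qquad q_F=(2\pi)^{d_F}Q^2\prod_{j=1}^r\lambda_j^{2\lambda_j},\qquad\omega_F=\omega\prod_{j=1}^r\lambda_j^{-2i\Im\mu_j},\\
\xi_F=\sum_{j=1}^r(2\mu_j-1)=\eta_F+id_F\theta_F\qquad(\eta_F,\theta_F\in\RR).
\end{gathered}
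\end{equation}

We use three classical facts. The first is Mellin's formula
\begin{equation}\label{Mellin}
e^{-z}=\frac1{2\pi i}\int_{K-i\infty}^{K+i\infty}\Gamma(w)z^{-w}\dd w\qquad(K>0,\ \Re z>0).
\end{equation}
The second is Stirling's formula, see \cite[\S1.18]{EMOT}. For fixed $M\geq0$ and $\delta>0$, as $z\to\infty$ in $|\arg z|\leq\pi-\delta$ we have, uniformly for bounded $x\in\CC$,
\begin{equation}\label{Stirling}
\begin{gathered}
\Gamma(x+z)=\sqrt{2\pi}\,z^{x+z-\frac12}e^{-z}e^{E(x,z)},\\
E(x,z)=\sum_{k=1}^M\frac{(-1)^{k+1}B_{k+1}(x)}{k(k+1)z^k}+O(|z|^{-M-1}).
\end{gathered}
\end{equation}
Here $B_k$ is the $k$-th Bernoulli polynomial, which is monic of degree $k$. The third is that every $F\in\Sel$ has at most polynomial growth as $|\Im s|\to\infty$ in any vertical strip. This follows from \eqref{FE}, \eqref{Stirling} and the Phragm\'en--Lindel\"of principle.

\smallskip
Let $\eta=\eta_1+\dots+\eta_N$ and
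\begin{equation}\label{C}
C(\bfs)=\frac1{\sqrt{2\pi}}\,e^{-\frac{\pi i}2(\frac{d+1}2+\eta)}\prod_{\nu=1}^N\kappa_\nu^{-id_\nu\theta_\nu}\Big(\frac{\kappa_\nu q_\nu^{1/d_\nu}}{2\pi}\Big)^{d_\nu(\frac12-s_\nu)}.
\end{equation}
In what follows $t$ is a complex variable.

\begin{lem}\label{L1}
There are polynomials $P_0=1,P_1,P_2,\ldots\in\CC[\bfs]$ such that for every $M\geq0$
\[
\frac{\Gamma(it)}{(2\pi i)^{it}}\prod_{\nu=1}^N\chi_{F_\nu}(s_\nu+i\kappa_\nu t)=2\pi\omega_{\bfF}C(\bfs)\,\beta^{it}\,t^{\rho-1}\Big(\sum_{\ell=0}^M\frac{P_\ell(\bfs)}{t^\ell}+O(|t|^{-M-1})\Big)
\]
as $\Re t\to+\infty$, uniformly for bounded $\bfs$ and $\Im t$. Moreover,
\begin{equation}\label{lead}
P_\ell(\bfs)=\frac1{\ell!}\Big(\frac i2\sum_{\nu=1}^N\frac{d_\nu}{\kappa_\nu}s_\nu^2\Big)^\ell+(\text{terms of degree}<2\ell).
\end{equation}
\end{lem}

\begin{proof}
We apply \eqref{Stirling} to every $\Gamma$-factor, and write $\doteq$ for an equality in which the factors $e^{\pm E(x,z)}$ are omitted. For real $c\neq0$ we have
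\[
\Gamma(x+ict)\doteq\sqrt{2\pi}\,e^{-\pi|c|t/2}\,(ict)^{x-\frac12}\Big(\frac{|c|t}e\Big)^{ict}.
\]
In particular,
\begin{equation}\label{first}
\frac{\Gamma(it)}{(2\pi i)^{it}}\doteq\sqrt{2\pi}\,e^{-\pi i/4}\,t^{-1/2}\Big(\frac t{2\pi e}\Big)^{it},
\end{equation}
and for $\lambda,\kappa>0$
\begin{equation}\label{quot}
\frac{\Gamma(\lambda(1-s)+\overline\mu-i\lambda\kappa t)}{\Gamma(\lambda s+\mu+i\lambda\kappa t)}\doteq e^{-\frac{\pi i}2(\lambda+2\Re\mu-1)}(\lambda\kappa t)^{\lambda(1-2s)-2i\Im\mu}\Big(\frac{\lambda\kappa t}e\Big)^{-2i\lambda\kappa t}.
\end{equation}
Inserting \eqref{quot} into \eqref{FE} and using \eqref{inv} we get
\begin{equation}\label{second}
\begin{split}
\chi_{F_\nu}(s_\nu+i\kappa_\nu t)\doteq\omega_\nu&\,e^{-\frac{\pi i}2(\frac{d_\nu}2+\eta_\nu)}(\kappa_\nu t)^{-id_\nu\theta_\nu}\Big(\frac{\kappa_\nu q_\nu^{1/d_\nu}t}{2\pi}\Big)^{d_\nu(\frac12-s_\nu)}\\
&\times(q_\nu\kappa_\nu^{d_\nu})^{-i\kappa_\nu t}\Big(\frac t{2\pi e}\Big)^{-id_\nu\kappa_\nu t}.
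\end{split}
\end{equation}
Multiply \eqref{first} by \eqref{second} for $\nu=1,\dots,N$. By \eqref{kappa} the powers of $t/(2\pi e)$ cancel, and what remains is $2\pi\omega_{\bfF}C(\bfs)\beta^{it}t^{\rho-1}$.

The product of the omitted factors is
\[
\exp\Big(\sum_{k=1}^M\frac{V_k(\bfs)}{t^k}+O(|t|^{-M-1})\Big),
\]
with polynomials $V_k$ of degree $\leq k+1$ that do not depend on $M$. Expanding the exponential gives the $P_\ell$. Each $P_\ell$ equals $V_1^\ell/\ell!$ plus a linear combination of products $V_{k_1}\cdots V_{k_m}$ with $k_1+\dots+k_m=\ell$ and $m<\ell$, and such a product has degree $\leq\ell+m<2\ell$. The quotient \eqref{quot} contributes
\[
\frac{(\lambda s)^2}2\Big(\frac1{-i\lambda\kappa}-\frac1{i\lambda\kappa}\Big)=\frac{i\lambda s^2}\kappa
\]
to the quadratic part of $V_1$. This part is therefore $\frac i2\sum_\nu d_\nu s_\nu^2/\kappa_\nu$, which gives \eqref{lead}.
\end{proof}

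\begin{lem}\label{L2}
Let $\T=t_0+[0,\infty)$ with $\Re t_0>0$. Let $\gamma_m$ be real numbers and $c_m(\bfs)$ holomorphic functions on a domain $\D\subset\CC^N$, with
\[
\inf_m|\gamma_m|>0\qquad\text{and}\qquad\sum_m\sup_{\bfs\in\D}|c_m(\bfs)e^{i\gamma_mt_0}|<\infty.
\]
Then the function
\[
I_0(\bfs,z)=\int_{\T}t^{z-1}\sum_mc_m(\bfs)e^{i\gamma_mt}\dd t\qquad(\bfs\in\D,\ \Re z<0)
\]
extends holomorphically to $\D\times\CC$.
\end{lem}

\begin{proof}
For $j\geq0$ put $D_j(\bfs,t)=\sum_m(i\gamma_m)^{-j}c_m(\bfs)e^{i\gamma_mt}$. Since $|e^{i\gamma_mt}|$ is constant on $\T$, each of these series is bounded and uniformly convergent on $\D\times\T$, and $\partial D_{j+1}/\partial t=D_j$. Hence $I_j(\bfs,z)=\int_{\T}t^{z-1}D_j(\bfs,t)\dd t$ is holomorphic for $\bfs\in\D$ and $\Re z<0$, and integration by parts gives
\[
I_j(\bfs,z)=-t_0^{z-1}D_{j+1}(\bfs,t_0)-(z-1)I_{j+1}(\bfs,z-1).
\]
If all the $I_j$ extend to $\Re z<k$, this identity extends all of them to $\Re z<k+1$.
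\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $\D$ be the polydisc $\max_\nu|s_\nu|<R$, with $R$ so large that the open set
\[
\U=\{\bfs\in\D\cap\CC_1^N:\Re\rho(\bfs)<0\}
\]
is not empty. Fix an integer $M\geq0$ with $\Re\rho\leq M$ on $\D$, and let $K=(R+2)/\min_\nu\kappa_\nu$. We integrate
\[
\Phi(\bfs,w)=\Gamma(w)(2\pi i\alpha)^{-w}\prod_{\nu=1}^NF_\nu(s_\nu+\kappa_\nu w)
\]
along two paths. The path $\LL_1$ runs vertically from $K-i\infty$ to $K+iK$ and then horizontally to $-K+iK$. The path $\LL_2$ runs vertically from $-K+iK$ to $-K+i\infty$.

For $\bfs\in\overline\D$ we have $\Re(s_\nu+\kappa_\nu w)\geq2$ if $\Re w\geq K$, and $\Im(s_\nu+\kappa_\nu w)\geq2$ if $\Im w\geq K$. In both cases $\Phi$ is holomorphic at $(\bfs,w)$. On the line $\Re w=K$ the factors $F_\nu$ are bounded, and $\Gamma(w)(2\pi i\alpha)^{-w}\ll|w|^Ke^{-\pi|\Im w|}$ as $\Im w\to-\infty$. Hence
\begin{equation}\label{onL1}
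\Phi(\bfs,w)\ll e^{-2|\Im w|}\qquad(\bfs\in\D,\ w\in\LL_1).
\end{equation}

On $\LL_2$ write $w=it$, so that $t$ runs over $\T=t_0+[0,\infty)$ with $t_0=K+iK$. There $\Re(s_\nu+\kappa_\nu w)\leq-2$, so we may apply \eqref{FE} and expand each $\overline{F_\nu}(1-s_\nu-\kappa_\nu w)$ into its Dirichlet series. For $\bfs\in\D$ and $t\in\T$ we have
\begin{equation}\label{major}
b_{\bfn}(\bfs)\Big(\frac{\alpha_{\bfn}}\alpha\Big)^{it}\ll\prod_{\nu=1}^N\frac{|a_\nu(n_\nu)|}{n_\nu^3},
\end{equation}
and the right-hand side is summable over $\bfn$. Thus Lemma \ref{L1} gives
\begin{equation}\label{onL2}
\frac{\Phi(\bfs,it)}{2\pi}=C(\bfs)\sum_{\ell=0}^MP_\ell(\bfs)\,t^{\rho-\ell-1}\sum_{\bfn}b_{\bfn}(\bfs)\Big(\frac{\alpha_{\bfn}}\alpha\Big)^{it}+\Delta(\bfs,t),
\end{equation}
where $\Delta(\bfs,t)\ll|t|^{\Re\rho-M-2}\ll|t|^{-2}$ uniformly on $\D\times\T$. The remainder $\Delta$ is continuous, and holomorphic in $\bfs$, because the other terms of \eqref{onL2} are. We also see from \eqref{onL2} that $\Phi$ is absolutely integrable over $\LL_2$ when $\Re\rho<0$.

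\smallskip
We now express the twist as an integral. Fix $\bfs\in\U$ and let $0<\varepsilon<1$. The number $z_\varepsilon=2\pi i\alpha e^{-i\varepsilon}$ has positive real part. We apply \eqref{Mellin} with $z=z_\varepsilon n_1^{\kappa_1}\cdots n_N^{\kappa_N}$ and sum over $\bfn$. By absolute convergence,
\[
\sum_{\bfn}\frac{a_1(n_1)\cdots a_N(n_N)}{n_1^{s_1}\cdots n_N^{s_N}}\exp(-z_\varepsilon n_1^{\kappa_1}\cdots n_N^{\kappa_N})=\frac1{2\pi i}\int_{K-i\infty}^{K+i\infty}\Phi(\bfs,w)e^{i\varepsilon w}\dd w.
\]
In the half-strip $|\Re w|\leq K$, $\Im w\geq K$ the function $\Phi$ is holomorphic and of polynomial growth, while $|e^{i\varepsilon w}|=e^{-\varepsilon\Im w}$. So the line of integration may be replaced by $\LL_1\cup\LL_2$. Now let $\varepsilon\to0$. The series is dominated by $\sum_{\bfn}\prod_\nu|a_\nu(n_\nu)n_\nu^{-s_\nu}|$. The integrand is $O(e^{-|\Im w|})$ on $\LL_1$ by \eqref{onL1}, and is dominated by $|\Phi|$ on $\LL_2$. Therefore
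\begin{equation}\label{rep}
\bfF(\bfs,\alpha)=\frac1{2\pi i}\int_{\LL_1}\Phi(\bfs,w)\dd w+\frac1{2\pi}\int_{\T}\Phi(\bfs,it)\dd t\qquad(\bfs\in\U).
\end{equation}

\smallskip
It remains to continue the right-hand side of \eqref{rep} to $\D$. The first integral is holomorphic on $\D$ by \eqref{onL1}. In the second we insert \eqref{onL2}. The integral of $\Delta$ is holomorphic on $\D$, since $\Delta\ll|t|^{-2}$. For $\bfs\in\U$ and $0\leq\ell\leq M$, separating the terms with $\alpha_{\bfn}=\alpha$ gives
\[
\int_{\T}t^{\rho-\ell-1}\sum_{\bfn}b_{\bfn}(\bfs)\Big(\frac{\alpha_{\bfn}}\alpha\Big)^{it}\dd t=\Xi(\bfs,\alpha)\frac{t_0^{\rho-\ell}}{\ell-\rho}+\int_{\T}t^{\rho-\ell-1}\sum_{\alpha_{\bfn}\neq\alpha}b_{\bfn}(\bfs)\Big(\frac{\alpha_{\bfn}}\alpha\Big)^{it}\dd t.
\]
Only finitely many $\bfn$ have $\alpha_{\bfn}\leq2\alpha$, so the non-zero numbers $\log(\alpha_{\bfn}/\alpha)$ are bounded away from $0$. By \eqref{major} and Lemma \ref{L2} with $z=\rho(\bfs)-\ell$, the last integral extends holomorphically to $\D$. We have shown that on $\U$
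\begin{equation}\label{main}
\bfF(\bfs,\alpha)=C(\bfs)\,\Xi(\bfs,\alpha)\sum_{\ell=0}^MP_\ell(\bfs)\frac{t_0^{\rho(\bfs)-\ell}}{\ell-\rho(\bfs)}+h(\bfs),
\end{equation}
where $h$ is holomorphic on all of $\D$.

The right-hand side of \eqref{main} is meromorphic on $\D$. By the identity theorem it equals $\bfF(\bfs,\alpha)$ on the convex set $\D\cap\CC_1^N$, and the continuations obtained from different values of $R$ agree. Since $R$ is arbitrarily large, $\bfF(\bfs,\alpha)$ is meromorphic on $\CC^N$ and holomorphic outside the hyperplanes $H_\ell^*$. If $\alpha\notin{\rm Spec}(\bfF)$, then $\Xi(\bfs,\alpha)\equiv0$ and we obtain (i).

If $\bfs\in H_\ell^*\cap\D$, then $\ell\leq M$ and $\sum_\nu d_\nu(w_\nu-s_\nu)=\ell-\rho(\bfw)$. By \eqref{main} the limit \eqref{limit} exists, and
\begin{equation}\label{res}
\Xi_\ell(\bfs,\alpha)=C(\bfs)P_\ell(\bfs)\,\Xi(\bfs,\alpha)\qquad(\bfs\in H_\ell^*).
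\end{equation}
This is the restriction of an entire function, which proves (ii). Corollary \ref{C1} also follows from \eqref{main}, because $1/\Gamma(-z)$ is entire and vanishes at $z=0,1,2,\dots$ \qed

\section{Proof of Theorem \ref{T2}}

On $H_\ell^*$ we have $\frac{d+1}2+\eta=\ell+\sum_\nu(d_\nu s_\nu+\xi_\nu)$. Substituting this into \eqref{C} turns \eqref{res} into \eqref{residue}, with
\[
W_\ell(\bfs)=i^{-\ell}\Big(\prod_{\nu=1}^Nd_\nu^{\,id_\nu\theta_\nu}\Big)P_\ell(\bfs).
\]
By \eqref{lead} this polynomial has degree $2\ell$. The function $C$ has no zeros and $H_\ell^*\cong\CC^{N-1}$ is connected. So by \eqref{res} it suffices to show that neither $P_\ell$ nor $\Xi(\cdot,\alpha)$ vanishes identically on $H_\ell^*$.

\smallskip
Since $N\geq2$, there is a non-zero $\bfu\in\RR^N$ with $\sum_\nu d_\nu u_\nu=0$. For $\bfs\in H_\ell^*$ the line $\bfs+\CC\bfu$ lies in $H_\ell^*$. By \eqref{lead}, the coefficient of $z^{2\ell}$ in $P_\ell(\bfs+z\bfu)$ is
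\[
\frac1{\ell!}\Big(\frac i2\sum_{\nu=1}^N\frac{d_\nu}{\kappa_\nu}u_\nu^2\Big)^\ell\neq0.
\]
Hence $P_\ell\not\equiv0$ on $H_\ell^*$.

\smallskip
Finally, let $\bfk=(\kappa_1,\dots,\kappa_N)$. By \eqref{kappa} and \eqref{Xi}, for all $\bfs\in\CC^N$ and $z\in\CC$,
\[
\rho(\bfs+z\bfk)=\rho(\bfs)-z\qquad\text{and}\qquad\Xi(\bfs+z\bfk,\alpha)=(\alpha/\beta)^z\,\Xi(\bfs,\alpha).
\]
The first identity shows that every line $\bfs+\CC\bfk$ meets $H_\ell^*$. By the second, if $\Xi(\cdot,\alpha)$ vanished on $H_\ell^*$ it would vanish on all of $\CC^N$. But the functions $\bfs\mapsto n_1^{s_1}\cdots n_N^{s_N}$ are distinct characters of the group $\CC^N$, hence linearly independent. As $\alpha\in{\rm Spec}(\bfF)$, at least one of them has a non-zero coefficient in $\Xi(\cdot,\alpha)$. Thus $\Xi(\cdot,\alpha)\not\equiv0$ on $H_\ell^*$. \qed

\end{document}
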